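\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Circumference of 3-connected graphs with bounded degree:\\ the Jackson--Wormald conjecture for $d\ge 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Wormald conjectured in 1993 that, for each $d\ge4$, a 3-connected graph with $n$ vertices and maximum degree at most $d$ has a cycle of length $\Omega(n^{\log_{d-1}2})$. They showed that no larger exponent is possible. The conjecture is known for $d\ge425$. We prove it for every $d\ge5$, which leaves only $d=4$ open. The proof is a weighted induction on paths between two given vertices. It rests on a trade-off: if a part cut off by three vertices loses length when one of them must be avoided, then its other paths are correspondingly longer.
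\end{abstract}

\section{Introduction}

The \emph{circumference} of a graph is the maximum length of its cycles. In 1963, Moon and Moser \cite{mm} constructed 3-connected planar graphs with $n$ vertices and circumference $O(n^{\log_32})$, and Chen and Yu \cite{cy} later proved a matching lower bound. The graphs $K_{3,n-3}$ show that 3-connectivity alone gives no such bound. For 3-connected cubic graphs, a polynomial bound was conjectured by Bondy and Simonovits \cite{bs} and proved by Jackson \cite{j}. Liu, Yu and Zhang \cite{lyz} obtained $\Omega(n^{0.8})$.

Jackson and Wormald \cite{jw} showed that 3-connected graphs with maximum degree at most $d$ have circumference $\Omega(n^{\log_b2})$, where $b=6d^2$. For $d\ge4$ they constructed examples with circumference $O(n^{\log_{d-1}2})$, and they conjectured that one can take $b=d-1$. The base was lowered to $2(d-1)^2+1$ by Chen, Xu and Yu \cite{cxy}, and to $\max\{64,4d+1\}$ by Chen, Gao, Yu and Zang \cite{cgyz}. Chen, Gao, Shan, Yu and Zang confirmed the conjecture for $d\ge425$; see \cite{shan}. We prove it for all but one value of $d$.

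\begin{theo}\label{thm-main}
Let $d\ge5$. Every 3-connected graph with $n$ vertices and maximum degree at most $d$ has a cycle of length at least $\frac12n^{\log_{d-1}2}$.
\end{theo}

For $d=4$ this gives the exponent $1/2$. We do not reach the conjectured value $\log_32$.

The induction is carried out in hypergraphs whose edges are \emph{pairs} or \emph{triples}, with repeated edges allowed. A triple plays the role of a vertex of degree three. A \emph{path} is a sequence $v_0h_1v_1\dots h_kv_k$ of distinct vertices and distinct edges with $v_{i-1},v_i\in h_i$. It \emph{avoids} every vertex other than $v_0,\dots,v_k$. A triple is \emph{linked} to a set of three vertices if there are three vertex-disjoint paths from the triple to that set. Throughout, $b\ge4$ is an integer, $p=\log_2b$ and $r=1/p$. An edge $h$ of \emph{weight} $w(h)\ge0$ has \emph{length} $w(h)^r$. Weights and lengths of edge sets are obtained by summing.

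\begin{theo}\label{thm-path}
Let $G$ be a hypergraph with maximum degree at most $b+1$, and let $x,y,z$ be distinct vertices such that $x$ and $y$ have degree at most $b$. Suppose that $w(G)>0$ and that every edge of positive weight is a triple linked to $\{x,y,z\}$. Then $G$ has an $x$--$y$ path of length at least $w(G)^r$.
\end{theo}

Weighted statements of this kind are used in \cite{cy,lyz}. Like \cite{lyz}, we consider the maximal parts cut off by 3-cuts next to the root and compare several routes through them. Lemma~\ref{lem-three}(b) has a counterpart in \cite{cgyz}. Two further ingredients allow us to treat small $d$. One is the trade-off in Lemma~\ref{lem-trade}. The other is Lemma~\ref{lem-lobes}, which bounds the weight behind 3-cuts containing both $x$ and $y$.

Section 2 collects known results and inequalities. Sections 3--5 describe a minimal counterexample to Theorem~\ref{thm-path}. We rule it out for $b\ge5$ in Section 6 and for $b=4$ in Section 7. Theorem~\ref{thm-main} is deduced in Section 8.

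Here is some further notation. For an edge set $A$, let $V(A)$ be the set of vertices it covers, and let $d_A(v)$ be the number of its edges containing $v$. The \emph{shadow} of a hypergraph is the graph obtained by replacing each triple with a triangle. Connectivity, components and blocks refer to the shadow. A path in the shadow gives a path in the hypergraph by shortcutting inside triples. We count an edge as 2-connected and a triangle as 3-connected. To \emph{split} a vertex is to replace it by a separate vertex of degree one, called a \emph{leaf}, in each of its edges. New edges have weight $0$ unless stated otherwise.

\section{Useful lemmas}

We use the following form of Menger's theorem \cite{perfect}.

\begin{lem}[Perfect]\label{lem-perfect}
Suppose a graph has three disjoint paths from a set $A$ to a set $B$, and two disjoint paths from $A$ to $\{u,v\}\subseteq B$. Then, for some $s\in B$, it has three disjoint paths from $A$ to $\{u,v,s\}$.
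\end{lem}

The next result is from \cite{lovasz}.

\begin{lem}[Lov\'asz]\label{lem-lovasz}
Three independent edges of a 3-connected graph lie on a common cycle unless they form an edge cut.
\end{lem}

Recall also that the number of vertices covered by both an edge set and its complement is submodular. This remains true if some fixed vertices are not counted.

Put $q=r/(1+r)$, so that $b^r=(2b)^q=2$. For $t\ge0$, define
\[
\chi(t)=t^p-(t-1)_+^p,\qquad \psi(t)=\chi(t)-t^p/18,\qquad \tau=\chi^{-1},
\]
where $s_+=\max\{s,0\}$.

\begin{lem}\label{lem-ineq}
\begin{itemize}
\item[$(i)$] If $s\ge t\ge0$, then $s^r+t^r\ge(s+(b-1)t)^r$.
\item[$(ii)$] If $s,t\ge0$ and $k,l>0$, then $(s/k)^r+(t/l)^r\ge(s^q+t^q)^{1+r}/(k+l)^r$.
\item[$(iii)$] The function $\chi$ is convex and increasing, and $\psi$ is increasing on $[0,18]$. Moreover, $\tau(\delta)=\delta^r$ on $[0,1]$, and $\tau(\delta)\ge1+(\delta-1)/(b-2)$ on $[1,b-1]$.
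\end{itemize}
\end{lem}

\begin{proof}
The function $(s^r+t^r)^p$ is concave in $t$, and (i) is an equality at $t=0$ and at $t=s$. Part (ii) is H\"older's inequality. For (iii), differentiate and use $p\ge2$. The last assertion holds because $\tau$ is concave, $\tau(1)=1$ and $\tau(b-1)=2$.
\end{proof}

Several inequalities below bound a concave function from below on an interval or polygon, so they need only be checked at its extreme points. Since $a^r$ and $a^q$ increase with $b$ for fixed $a\in[0,1]$, an inequality involving only such terms need only be checked for the least $b$ under consideration. Decimals are rounded in the safe direction.

\section{A minimal counterexample}

Suppose Theorem~\ref{thm-path} is false, and fix a counterexample $G$ with edge set $E$. Choose $G$ to have as few triples as possible; then as few vertices as possible that are in $\{x,y\}$ or have degree at least two; and then as few edges as possible. ``By induction'' refers to this order. We discard isolated vertices. For $A\subseteq E$, the \emph{boundary} of $A$ is
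\[
\partial A=V(A)\cap\big(V(E\setminus A)\cup\{x,y\}\big).
\]

\begin{lem}\label{lem-normal}
Every triple has positive weight. If $\emptyset\ne A\subsetneq E$ and $|\partial A|\le2$, then $A$ consists of a single pair equal to $\partial A$, or of a single triple in which $z$ has degree one.
\end{lem}

\begin{proof}
A triple of weight $0$ could be replaced by a new vertex joined to its three vertices. This proves the first statement.

Suppose $A$ contains a triple. Then $\partial A=\{u,v\}$, the vertex $z$ is in $V(A)\setminus\partial A$, and the triples of $A$ are linked to $\{u,v,z\}$ within $A$. By induction, $A$ has a $u$--$v$ path of length at least $w(A)^r$. Replacing $A$ by a triple $\{u,v,z\}$ of weight $w(A)$ therefore gives a counterexample. So $A$ consists of this triple.

Suppose $A$ contains no triple. If a component of $A$ has at most one boundary vertex, delete that component. Otherwise replace $A$ by the pair $\partial A$. If $z$ survives, all triples remain linked to $\{x,y,z\}$. If not, then by the previous paragraph no triple lies in a proper edge set with at most two boundary vertices. This remains true after the change, so by Menger's theorem any third vertex can serve as $z$. In both cases we have a counterexample, and so $A$ is a single pair.
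\end{proof}

If $z$ has degree one, we remove it from its triple and call the resulting pair $f$. This pair keeps its weight $Z$, and we no longer call it a triple. Clearly $f\ne\{x,y\}$. If $z$ has larger degree, then $f$ does not exist and $Z=0$. Now every nonempty proper edge set with at most two boundary vertices is a single pair. Consequently $G+xy$ is 3-connected, and so is every set $A\ne E$ with $|\partial A|=3$ once a triangle is added on $\partial A$. Let $w_0(A)=w(A\setminus\{f\})$.

\begin{lem}\label{lem-three}
Let $A\subsetneq E$ and $\partial A=\{u,v,s\}$. Whenever the stated bound is positive, $A$ has
\begin{itemize}
\item[$(a)$] a $u$--$v$ path of length at least $w_0(A)^r$;
\item[$(b)$] a $u$--$v$ path avoiding $s$ of length at least $(w_0(A)/d_A(s))^r$;
\item[$(c)$] a $u$--$v$ path avoiding $s$ of length at least $\max\{Z,\,w(A)/(d_A(s)+1)\}^r$, provided that $f\in A$ and $s\notin f$.
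\end{itemize}
\end{lem}

\begin{proof}
The triples of $A$ are linked to $\partial A$ within $A$, and each boundary vertex has degree at most $b$ in $A$. So (a) holds by induction. For (b), split $s$. Every triple is linked to $\{u,v,s'\}$ for some leaf $s'$. Choose the leaf that serves the most weight, give the other triples weight $0$, and apply induction. For (c), the shadow of $A-s+uv$ is 2-connected, so some $u$--$v$ path avoiding $s$ contains $f$. Take the longer of this path and the one from (b).
\end{proof}

The trade-off comes from applying induction after adding an edge that is not in $G$.

\begin{lem}\label{lem-trade}
Let $\partial A=\{x,u,v\}$, where $y\notin V(A)$, $f\notin A$, $0<w(A)<w(G)$ and $d_A(v)\le b-1$. Suppose every $x$--$u$ path in $A$ avoiding $v$ has length at most $1$. Then $A$ has an $x$--$v$ path of length at least $\tau(w(A))$, and a $u$--$v$ path avoiding $x$ of length at least $\tau(w(A)/d_A(x))$.
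\end{lem}

\begin{proof}
Put $a=w(A)$. By Lemma~\ref{lem-three}(a), we may assume that $a>1$. Let $0<c<\tau(a)-1$. Add to $A$ a triple $\{u,v,z'\}$ of length $c$, where $z'$ is new. By induction there is an $x$--$v$ path of length at least $(a+c^p)^r$. This exceeds $1+c$, because $\chi(1+c)<a$. Hence the path does not use the new triple. As $c\to\tau(a)-1$, the bound tends to $\tau(a)$.

For the second path, split $x$ and choose a leaf $x'$ as in the proof of Lemma~\ref{lem-three}(b). Repeat the argument for $u$--$v$ paths, this time adding the triple $\{x',v,z'\}$.
\end{proof}

\section{Cuts containing both ends}

Scale the weights so that $w(G)=1$. Then every $x$--$y$ path has length less than $1$.

For $m\notin\{x,y\}$, a \emph{lobe at $m$} is a nonempty set $L\subsetneq E$ with $\partial L\subseteq\{x,y,m\}$. A lobe is either a single pair or covers both $x$ and $y$; in the second case we call it \emph{two-sided}. By submodularity, the union of two lobes with a common edge is a lobe or $E$. Let $\alpha(L)$ be the maximum length of an $x$--$m$ path in $L$ avoiding $y$. Define $\beta(L)$ in the same way with $x$ and $y$ exchanged, and let $\mu(L)$ be the larger of the two. Lemma~\ref{lem-three} gives
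\begin{equation}\label{eq-lobe}
w_0(L)\le d_L(y)\,\alpha(L)^p,\qquad\text{and}\qquad w(L)\le(d_L(y)+1)\,\alpha(L)^p\ \text{ unless } y\in f.
\end{equation}
The symmetric statements hold for $\beta$.

Let $J\subsetneq E$ have no edge containing both $x$ and $y$. Form $J^\circ$ from $J$ by splitting $x$ and $y$, and restoring $z$ if $f\in J$. The \emph{ports} of $J$ are the leaves, the restored vertex $z$, and the vertices of $\partial J\setminus\{x,y\}$. By Lemma~\ref{lem-normal}, every triple of $J^\circ$ has three disjoint paths to the ports.

Suppose that every triple of $J^\circ$ also has two disjoint paths to two given ports $m$ and $\zeta$. For any other port $u$, let $R(u)$ be the set of triples linked to $\{m,\zeta,u\}$. By Lemma~\ref{lem-perfect}, these sets cover all triples of $J^\circ$. Induction gives the following.
\begin{itemize}
\item[(P1)] Any two of $m,\zeta,u$ are joined in $J^\circ$ by a path of length at least $w(R(u))^r$.
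\item[(P2)] If $U$ is a nonempty set of at most $b$ ports other than $m$ and $\zeta$, then $J^\circ$ has a path from $U$ to $m$ of length at least $w(\bigcup_{u\in U}R(u))^r$.
\end{itemize}
For (P2), identify the leaves in $U$ with one new vertex, and join that vertex to the other members of $U$.

\begin{lem}\label{lem-flobe}
Let $L$ be a lobe containing $f$. Then $w(L)\le\max\{d_L(x),d_L(y)\}\,\mu(L)^p$. If $y\in f$ and $d_L(x)<b$, then $w(L)\le d_L(y)\,\mu(L)^p$.
\end{lem}

\begin{proof}
Let $L$ be at $m$. Let $L_1,L_2,\dots$ be the maximal lobes in $L\setminus\{f\}$ that contain a triple, with $L_i$ at $m_i$. They are pairwise disjoint. Let $J$ be the rest of $L$. Every triple of $J^\circ$ has two disjoint paths to $\{m,z\}$, since otherwise it would lie in a lobe not containing $f$. So we may take $\zeta=z$.

Put $t_i=\min\{d_{L_i}(x),d_{L_i}(y)\}$. Concatenating paths from \eqref{eq-lobe} and (P1), we get
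\[
w(L_i)+w(R(m_i))\le t_i\,\mu(L)^p,
\]
where $R(m)=\emptyset$. By (P2), the sets $R(u)$ of the leaves together cover weight at most $c\,\mu(L)^p$, where $c=\lceil(d_J(x)+d_J(y))/b\rceil$. Hence $w(L)\le(c+\sum_it_i)\,\mu(L)^p$. We always have $c\le\max\{d_J(x),d_J(y)\}$. Under the second hypothesis, $c\le d_J(y)$.
\end{proof}

We record two consequences of Lemma~\ref{lem-ineq}(i). First,
\begin{equation}\label{eq-Z}
Z<1/b\quad\text{if $f$ contains $x$ or $y$}.
\end{equation}
Indeed, by Lemma~\ref{lem-three}(b) applied to $E\setminus\{f\}$, there is then an $x$--$y$ path of length at least $Z^r+((1-Z)/(b-1))^r$. Second, a triple containing both $x$ and $y$ has weight less than $1/b$. Here we apply \eqref{eq-lobe} or Lemma~\ref{lem-flobe} to its complement.

The \emph{bridges at $m$} are the minimal nonempty edge sets with boundary in $\{x,y,m\}$. They partition $E$. Let $K$ be a block of $G-x-y$ with at least two vertices. For $m\in V(K)$, let $L_m$ be the union of the bridges at $m$ that cover no other vertex of $K$. Let $J=E\setminus\bigcup_mL_m$. Let $\lambda$ be the total weight of the sets $L_m$, where $f$ is not counted if it contains $x$ or $y$.

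\begin{lem}\label{lem-lobes}
There is such a block $K$ with $\lambda<1/18$.
\end{lem}

\begin{proof}
If all bridges at some vertex have weight at most $1/2$, we say that we are in the \emph{vertex case}. We then call the bridges of positive weight at that vertex \emph{parts}, and put $\gamma=0$.

Otherwise each $m$ has a bridge of weight more than $1/2$. By the two remarks above, this bridge comes from a component of $G-x-y-m$. Choose $m$ so that this component is minimal, and let $K$ be the block that contains $m$ and meets the component. Then every $L_{m'}$ has weight less than $1/2$. Call those of positive weight \emph{parts}, and put $\gamma=w(J)$. Let $\nu+2$ be the number of ports of $J$, increased by one if some $L_{m'}$ equals $\{f\}$. Since $K$ is a block, (P1) and (P2) apply with any two ports.

By symmetry, we may assume that $x\notin f$. If $y\notin f$ and $f$ lies in a part $L$, we may also assume that $d_L(y)\ge d_L(x)$. By \eqref{eq-lobe} and Lemma~\ref{lem-flobe}, every part $L$ then satisfies $w(L)\le d_L(y)\,\mu(L)^p$.

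\step{Claim 1} If there are at least two parts, then there are $a$ and $t$ with $1\le t<b$ and $t(1-\gamma)/b\le a\le1/2$ such that
\begin{equation}\label{eq-series}
\Big(\frac at\Big)^r+\Big(\frac{1-\gamma-a}{b-t}\Big)^r+\Big(\frac\gamma\nu\Big)^r<1.
\end{equation}
The last term is omitted when $\gamma=0$.

Choose a part $L$ maximizing $w(L)/d_L(y)$, and put $a=w(L)$, $t=d_L(y)$ and $t'=d_L(x)$. We look for a path in $L$ and a path in another part, starting from different members of $\{x,y\}$, whose lengths are at least the first two terms.

Suppose $f\notin L$. If $t'\le t$, then both $\alpha(L)$ and $\beta(L)$ are at least $(a/t)^r$, and we use the largest $\mu$ among the other parts. If $t'>t$, we use $\alpha(L)$ and the largest $\beta$ among the other parts. This suffices by \eqref{eq-lobe}, as $b-t'+1\le b-t$.

Suppose $f\in L$. If $t'<t$, we use $\beta(L)\ge(a/(t'+1))^r$ and the largest $\alpha$ among the other parts. If $t'\ge t$, the other parts supply the second term from either of $x$ and $y$, and we use $\mu(L)$.

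Outside the vertex case, we join the two paths by (P1). This proves Claim 1.

\step{Claim 2} We have $\gamma>0.3$, so the vertex case does not occur. If $\nu<b$, then $\gamma>0.45$.

We may assume that $\gamma<1/2$, so that Claim 1 applies. The left side of \eqref{eq-series} is concave in $a$. At $a=t(1-\gamma)/b$, its first two terms sum to $(1-\gamma)^r$. At $a=1/2$, Lemma~\ref{lem-ineq}(ii) bounds their sum from below by $\big((1+(1-2\gamma)^q)/2\big)^{1+r}$, which is at most $(1-\gamma)^r$. Therefore
\[
\Big(\frac{1+(1-2\gamma)^q}2\Big)^{1+r}+\Big(\frac\gamma\nu\Big)^r<1.
\]
The left side is concave in $\gamma$ and equals $1$ at $\gamma=0$. Since $\nu\le2b$, it exceeds $1.002$ at $\gamma=0.3$. If $\nu<b$, it exceeds $1.01$ at $\gamma=0.45$; to see this, use $\nu\le3$ for $b=4$, and $\nu^r\le2$ for $b\ge5$. This proves Claim 2.

\medskip
Now suppose that $\lambda\ge1/18$. Let $\kappa$ be the sum of $d_L(x)+d_L(y)-1$ over the two-sided lobes $L=L_m$, increased by one if $f$ is counted in $\lambda$. By \eqref{eq-lobe}, some $L_m$ has both $\alpha$ and $\beta$ at least $(\lambda/\kappa)^r$. Take $\zeta=z$ if $f\in J$, and let $\zeta$ be any other port otherwise. A path from (P2) extends to $x$ or $y$, and we can then complete it through $L_m$. Averaging over $U$ gives
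\begin{equation}\label{eq-ports}
(\lambda/\kappa)^r+(\min\{1,b/\nu\}\,\gamma)^r<1.
\end{equation}
If $\{f\}$ is one of the lobes, we first move $f$ into $J$. Then \eqref{eq-ports} holds with $\gamma+Z$ in place of $\gamma$.

If $\nu\le1$, there is only one part. Indeed, otherwise \eqref{eq-series} gives $\frac12(1-\gamma)^r+\gamma^r<1$, contrary to $\gamma>0.45$. This part has degree less than $b$ at both $x$ and $y$. So when $\nu\le1$ we may replace $\kappa$ by $b$ in \eqref{eq-ports}.

\step{Case 1} Either $y\notin f$, or $\{f\}$ is one of the lobes $L_m$.

Counting ports gives $\kappa+\nu\le2b-1$, and \eqref{eq-ports} holds with $1-\lambda$ in place of $\gamma$.

If $\nu<b$, then $\lambda<0.55$, and we may take $\kappa\le2b-3$. But $(0.55/(2b-3))^r+0.45^r>1$. This is checked directly for $b=4,5$, and follows from $(2b)^r=2^{1+r}$ for $b\ge6$. By concavity, it contradicts \eqref{eq-ports}.

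If $\nu\ge b$, then Lemma~\ref{lem-ineq}(ii) gives $\lambda^q+(b(1-\lambda))^q<(2b-1)^q$. This fails at $\lambda=1/18$ and at $\lambda=0.7$, and hence throughout the possible range. For $b=4$ this is a direct calculation. For $b\ge5$ it follows from
\begin{equation}\label{eq-holder}
s^q/2+((1-s)/2)^q>1\qquad(1/18\le s\le0.7).
\end{equation}

\step{Case 2} $y\in f$, and the lobe $L_m$ containing $f$ is two-sided.

Put $\theta=1-1/b$. Now $\kappa+\nu\le2b\theta$, and $\lambda+\gamma>\theta$ by \eqref{eq-Z}.

First let $b\ge5$. If $\nu\ge b$, then Lemma~\ref{lem-ineq}(ii) gives $(\lambda/\theta)^q/2+(\gamma/(2\theta))^q<1$, contrary to \eqref{eq-holder}. If $\nu<b$, we may take $\kappa\le2b-4$. Then \eqref{eq-ports} fails at $(\lambda,\gamma)=(1/18,\theta-1/18)$ and at $(\theta-0.45,0.45)$, which suffices. This is checked directly for $b=5$, and with $\kappa\le2b\theta$ for $b\ge6$.

Now let $b=4$. Let $k_x$ and $k_y$ be the numbers of edges at $x$ and at $y$ in the two-sided lobes $L_m$.

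If $k_y\ge3$, then at most one port does not lead to $x$, and $\nu\le3$. Take that port, if there is one, as $\zeta$. Then (P2) collects all of $\gamma$ on a path that extends to $x$. Using the largest $\beta$, we get $\sqrt{(1-\gamma)/5}+\sqrt\gamma<1$. This is false for $\gamma>0.45$. Hence $k_y\le2$.

If $k_x\ge3$, the same argument with $x$ and $y$ exchanged gives $\sqrt{\lambda/2}+\sqrt\gamma<1$. If $\max\{k_x,k_y\}=2$, then $\nu\le4$, and the proof of \eqref{eq-ports} gives the same inequality. It is false, because $\lambda\ge1/18$, $\gamma>0.3$ and $\lambda+\gamma>3/4$.

So $k_x=k_y=1$. The unique two-sided lobe $L$ has $f$ as its only edge at $y$. Apply Lemma~\ref{lem-three}(b) to $L\setminus\{f\}$ and to $E\setminus L$. Together with \eqref{eq-ports}, this gives
\[
\sqrt Z+\sqrt{\gamma/3}<1-\sqrt\lambda,\qquad \sqrt{0.8\gamma}<1-\sqrt\lambda.
\]
Thus $1-\lambda=Z+\gamma<1.4(1-\sqrt\lambda)^2$. It follows that $\lambda<1/36$, a contradiction.
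\end{proof}

\section{Cuts containing one end}

Fix $K$, $J$, the sets $L_m$ and $\lambda$ as in Lemma~\ref{lem-lobes}. From now on, ``lobe'' means a nonempty $L_m$. If $f$ lies in a lobe, we denote that lobe by $L_{m_f}$. All definitions and results in this section have counterparts with $x$ and $y$ exchanged.

A \emph{spoke} is a pair other than $f$ that contains $x$. Let $\emptyset\ne A\subseteq J\setminus\{f\}$ with $y\notin V(A)$. An \emph{end} of $A$ is a vertex of $V(A)\setminus\{x\}$ that lies in an edge outside $A$ which is not a spoke. Since $G-x$ is 2-connected, $A$ has at least two ends. Suppose it has exactly two, say $u$ and $v$, and is not a single pair. Then $A$, together with the spokes at its other vertices, is an \emph{$x$-piece}. Its boundary is $\{x,u,v\}$.

By submodularity, the maximal $x$-pieces are pairwise disjoint. No two have the same pair of ends, and together they contain every triple of $J$ at $x$. If two of them have a common end $c$, then by maximality $c$ lies in a further edge. So
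\begin{equation}\label{eq-share}
d_A(c)+d_{A'}(c)\le b\quad\text{for maximal $x$-pieces $A\ne A'$ with a common end $c$}.
\end{equation}

A \emph{system} for $x$ is a family of disjoint $x$-pieces containing all triples of $J$ at $x$. Given a system, form $H$ from $J$ as follows. Replace each piece by the pair of its ends, called its \emph{link}. Add a pair $my$ for each lobe $L_m$ covering $y$. Each new pair stands for a path of $G$ avoiding $x$. A \emph{gate} is a vertex of $H$ that is an end of a piece, or whose lobe covers $x$. There are at least two gates.

We now reuse the letter $z$. If $f\in J$, we restore $z$ to $f$ whenever we apply induction. If $x\in f$ and $L_{m_f}=\{f\}$, we put $z=m_f$. Otherwise $z$ is undefined. Let $H^+$ be the shadow of $H$, with $z$ and an extra edge $yz$ when $z$ is defined.

For the system of maximal pieces, $H$ and $H-y$ are 2-connected and $H^+$ is 3-connected. Indeed, a 2-cut of $H^+$ cannot contain $y$, since $K$ is a block. A side of the cut not containing $y$ would then give an $x$-piece that lies in no maximal one. Therefore this system has the following property.
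\begin{itemize}
\item[(L)] For each gate $u$, the triples of $H$ are linked to $\{u,y,\zeta\}$. Here $\zeta=z$ if $z$ is defined and differs from $u$. Otherwise $\zeta\ne u$ may be any gate or $m_f$.
\end{itemize}
In the second situation we may \emph{promote} one link, or the pair $m_fy$ if $u\ne m_f$. That is, we add a new vertex to the pair, use the new vertex as the third root, and give the pair the length of a path that it stands for.

\begin{lem}\label{lem-systems}
There are systems for $x$ and for $y$ that satisfy {\rm(L)} and have no triple in common. If one of them has two or more pieces, then both consist of the maximal pieces.
\end{lem}

\begin{proof}
We may assume that a maximal $x$-piece $A$ and a maximal $y$-piece $B$ share a triple. Then $|\partial(A\cap B)|\ge3$, so $|\partial(A\cup B)|\le3$. The latter boundary contains $x$ and $y$. Hence $J\subseteq A\cup B$, and $E\setminus(A\cup B)$ is contained in a single $L_m$. In particular, $f\notin J$. If $A\cup B\ne E$, we may assume by symmetry that $m$ is an end of $A$. Then $A$ is the only maximal $x$-piece. For $y$, take the single piece determined by $J\setminus A$, or no piece if this set is empty or a pair. Its gates are the ends of $A$. Property (L) holds because the triples of $A$ are linked to $\partial A$.
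\end{proof}

Fix these systems. Let $A_1,A_2,\dots$ be the pieces for $x$, and put
\[
X_i=w(A_i),\qquad k_i=d_{A_i}(x),\qquad \delta_i=X_i/k_i.
\]
Number them so that $\delta_1\ge\delta_2\ge\cdots$, and put $\delta_i=0$ if $A_i$ does not exist. Let $X=\sum_iX_i$, increased by $Z$ if $x\in f$. Define $Y$ in the same way for $y$. Then $X+Y+\lambda\le w(G)$. Put $S=X-\min\{Z,\delta_2\}$ if $x\in f$ and $L_{m_f}$ is two-sided, and $S=X$ otherwise.

The system is \emph{restricted} if $y\in f$ and at most one piece has a path between its ends that avoids $x$ and has length at least $Z^r$. An ordering $(u,v)$ of the ends of $A_i$ is \emph{admissible} unless the system is restricted and $u=m_f$. If $d_{A_i}(v)=b$, the \emph{value} of $(u,v)$ is $X_i^r$. Otherwise it is the smaller of $X_i^r$ and the maximum length of an $x$--$u$ path in $A_i$ avoiding $v$. Let $\eps$ be the largest value of an admissible ordering, or $Z^r$ if $x\in f$ and $Z^r$ is larger. By Lemma~\ref{lem-three}(b),
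\begin{equation}\label{eq-eps}
\eps\ge(X/b^2)^r=X^r/4.
\end{equation}

\begin{lem}\label{lem-step}
\begin{itemize}
\item[$(a)$] If $x\in f$, then $Z^r+(w(G)-X-\lambda+\delta_1)^r<w(G)^r$.
\item[$(b)$] If $X>0$, then $\eps+(w(G)-S-\lambda)^r<w(G)^r$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), go from $x$ to $m_f$ through $f$. Delete the pair $m_fy$ if it is present, promote the link of $A_1$, and apply induction from $m_f$ to $y$. This also proves (b) when $x\in f$ and $\eps=Z^r$.

So let $\eps$ be the value of an ordering $(u,v)$ of the ends of $A_i$. If $d_{A_i}(u)\ge2$, then $u$ has degree at most $b$ in $H$, and we apply induction to $H$ from $u$ to $y$. If $d_{A_i}(u)=1$, we replace the link $uv$ by the pairs $xu$ and $xv$, and apply induction from $x$ to $y$. In both cases (L) supplies the third root.

The path obtained gives an $x$--$y$ path of $G$ that is longer by at least $\eps$. If it begins with the link $uv$, use Lemma~\ref{lem-three}(a). If it begins with $xv$, use Lemma~\ref{lem-three}(b) with $s=u$. Otherwise use the definition of the value, noting that the path avoids $v$ when $d_{A_i}(v)=b$.

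It remains to account for $f$. If $y\in f$, we recover the weight $Z$ by a promotion. In a restricted system we promote $m_fy$; otherwise we promote the link of a suitable piece other than $A_i$. If $x\in f$ and $L_{m_f}$ is two-sided, we recover at least $\delta_2$ by promoting the link of $A_1$ or $A_2$.
\end{proof}

\begin{lem}\label{lem-large}
We have $X>w(G)/18$.
\end{lem}

\begin{proof}
Keep $w(G)=1$, and suppose that $X\le1/18$. If $X=\lambda=0$, choose a gate other than $m_f$. Start from it if its lobe covers $x$, and otherwise use the construction in Lemma~\ref{lem-step}(b). No weight is lost and a vertex disappears, so we obtain a smaller counterexample.

If $X>0.9\lambda$, then Lemma~\ref{lem-step}(b) and \eqref{eq-eps} give $X^r/4+(1-X-\lambda)^r<1$. This fails at $(X,\lambda)=(0,0)$, $(1/20,1/18)$ and $(1/18,1/18)$, and hence throughout this range. So $\lambda>0$ and $X\le0.9\lambda$.

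Choose a lobe $L_m$ with $s=\alpha(L_m)$ largest. Delete the pair $my$ and apply induction from $m$ to $y$, promoting $m_fy$ if $y\in f$ and $m_f\ne m$. Unless $y\in f$ and $m_f=m$, this gives $(\lambda/(2b))^r+(1-1.9\lambda)^r<1$, which is false. So $y\in f$, $m_f=m$, and $s\ge(\lambda/b)^r$.

Choose a gate $a\ne m$, and a piece or lobe that makes it a gate. Subdivide the pair representing this piece or lobe by a new vertex $x'$. If there is no such pair, join $x'$ to $a$. Add a triple $\{x',y,z'\}$ of length $(Z^r-s)_+$, where $z'$ is new, or omit the triple if this length is $0$. Apply induction from $m$ to $y$.

If the path avoids the new triple, precede it by an $x$--$m$ path of length $s$. Otherwise it yields a path from $x$ to $m$ outside $L_m$, which we continue to $y$ through $f$. Either way we gain $s$. Hence
\[
(1-s)^p>1-X-\lambda-Z+(Z^r-s)_+^p.
\]
Since $Z^r<1/2$, comparing derivatives in $s$ shows that $Z-(Z^r-s)_+^p\le\frac12(1-(1-s)^p)$. Thus $\lambda^r/2+(1-3.8\lambda)^r<1$. This is false for $\lambda\le1/18$.
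\end{proof}

Now rescale so that $\eps=1$, and write $w(G)=W^p$. Every $x$--$y$ path has length less than $W$, and Lemma~\ref{lem-step}(b) becomes
\begin{equation}\label{eq-fail}
\chi(W)<S+\lambda,\qquad\text{where } \lambda<W^p/18.
\end{equation}

Put $T_i=\tau(\delta_i)$. For each admissible ordering $(u,v)$ of the ends of $A_i$, we have
\begin{equation}\label{eq-piece}
X_i\le\min\{d_{A_i}(v),\,b-1\}.
\end{equation}
Moreover, $A_i$ has an $x$--$v$ path of length at least $\tau(X_i)$, and a $u$--$v$ path avoiding $x$ of length at least $T_i$. If $X_i\le1$, these statements follow from Lemma~\ref{lem-three}. If $X_i>1$, the definition of $\eps$ gives the hypotheses of Lemma~\ref{lem-trade}, and Lemma~\ref{lem-three}(b) gives \eqref{eq-piece}. Here $X_i<w(G)$ because $Y>0$.

Thus a path of $H$ starting at $y$ can be turned into an $x$--$y$ path of $G$ in two ways.
\begin{itemize}
\item Suppose its last edge is the link of $A_i$, its last vertex is $u$, and $(u,v)$ is admissible. Then $A_i$ contributes $\tau(X_i)\ge T_i$.
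\item Suppose it stops at an end $u$ of $A_i$ without using the link $uv$. Then $A_i$ contributes $(X_i/d_{A_i}(v))^r$. We say that $A_i$ is \emph{entered}.
\end{itemize}
In both cases, the link of any other $A_j$ on the path contributes $T_j$.

\begin{lem}\label{lem-paths}
Suppose there are at least two pieces.
\begin{itemize}
\item[$(a)$] Any two links lie on a path of $H-y$ starting at any given vertex other than a common end. From a common end, there is a path of $H-y$ that uses either given link and enters the other piece.
\item[$(b)$] Any three links without a common end lie on a path from $y$, unless they form a triangle or a path of three edges. If no such path exists, there are two choices of one of the pieces such that a path from $y$ uses the other two links and enters that piece. For three edges in a path, there is then also a path from $y$ that uses one end link and finishes with the other, in either order.
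\item[$(c)$] Let $B$ be a piece for $y$. Let $P$ be a path of $G$ from $x$ that either avoids $y$ and ends in $V(B)$, or ends at $y$ with an edge of $B$. Then some $x$--$y$ path contains all edges of $P$ outside $B$ and has length at least $(w(B)/(b-1))^r$ inside $B$.
\end{itemize}
\end{lem}

\begin{proof}
Both systems consist of the maximal pieces. For (a), take a cycle of $H-y$ through the two links. Reach it while avoiding a common end, and go around it. For the second statement, use the fact that $H-y$ remains connected when the common end is deleted.

For (b), suppose first that the links form neither a triangle nor a path of three edges. Then they lie on a cycle of $H^+$, unless they are independent and form an edge cut. For independent links this is Lemma~\ref{lem-lovasz}. If two links are $ac$ and $ca'$, use the 2-connected graph $H^+-c+aa'$. If the cycle contains the extra edge $yz$, delete that edge. Otherwise reach the cycle from $y$ in $H$, avoiding a common end, and go around it.

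Suppose the links $a_ia_i'$ form an edge cut, with $a_1,a_2,a_3$ on the side of $y$. Since $H-y$ is 2-connected, this side minus $y$ is connected. Take a minimal tree in it containing $a_1,a_2,a_3$, and let $c$ be the median of these three vertices. A path from $y$ to the tree in $H-c$ gives a $y$--$a_i$ path disjoint from an $a_j$--$a_k$ path, where $\{i,j,k\}=\{1,2,3\}$. Since $H^+$ is 3-connected, the other side has an $a_i'$--$a_j'$ path avoiding $a_k'$. These paths combine as required.

If the links form a triangle, reach it from $y$ and traverse two of its edges in either direction. Finally, let them form a path $a_1a_2a_3a_4$. We may assume that $y$ cannot reach $a_1$ or $a_4$ in $H-a_2-a_3$. This graph then has exactly two components, so $a_1$ and $a_4$ lie in the same one. From $y$ we can reach either of $a_2$ and $a_3$ while avoiding the other. We obtain $y\dots a_2a_3a_4\dots a_1$ and $y\dots a_3a_4\dots a_1a_2$, and their mirror images.

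For (c), delete the maximal final segment of $P$ in $B$. What remains has no edge in $B$ and stops at an end $u$ of $B$. If it avoids the other end $v$, apply Lemma~\ref{lem-three}(a). Otherwise $d_B(v)\le b-1$, and we apply Lemma~\ref{lem-three}(b).
\end{proof}

From now on we assume, by symmetry, that $X\le Y$. Then $S+\lambda<\frac{19}{36}W^p$, so \eqref{eq-fail} gives $(1-1/W)^p>17/36$. Also $W<17$, by \eqref{eq-eps} and Lemma~\ref{lem-large}. We have $S>\chi(W)$ if $\lambda=0$, and $S>\psi(W)$ in any case. Evaluating at $W=1/(1-(17/36)^r)$ gives the following strict lower bounds.
\begin{equation}\label{eq-table}
\begin{array}{c|ccccc}
b&4&5&6&7&\ge8\\\hline
W&3.19&3.62&3.96&4.26&4.51\\
S\ \ (\lambda=0)&5.39&10.47&18.6&30.9&2b^2/3\\
S\ \ (\lambda>0)&4.82&9.37&16.6&27.6&2b^2/3
\end{array}
\end{equation}
In particular $S>b$, so there are at least two pieces.

Put $k=b$ if $\lambda=0$, and $k=b-1$ otherwise. Counting the edges at $x$, we can write $S$ as a sum of at most $k$ \emph{shares}. The piece $A_i$ has $k_i$ shares, each equal to $\delta_i$. If $x\in f$, then $Z\le1$. In that case either $Z$ is an additional share, or one share $\delta_2$ is replaced by $\max\{\delta_2,Z\}$.

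\section{Maximum degree at least six}

\begin{lem}\label{lem-six}
There is no minimal counterexample with $b\ge5$.
\end{lem}

\begin{proof}
For $b=5$ we need linear bounds on $W$. Here $S\le4k$ gives $W<6$, and both $\chi$ and $\psi$ are convex on $[1,6]$. Their tangents at the point used for \eqref{eq-table} give
\begin{equation}\label{eq-tangent}
W<3.63+\frac{S+\lambda-10.47}{4.4},\qquad W<3.63+\frac{S-9.37}{3.7}.
\end{equation}

\step{Claim 1} $\delta_3>1$.

Otherwise $S\le2(b-1)+k-2$, so $b=5$ by \eqref{eq-table}. The same table shows that $k_1=k_2=1$ and $\delta_1+\delta_2\ge S-k+2>7$. By Lemma~\ref{lem-paths}(a), some path from $y$ contains both links. In a restricted system we begin this path with $ym_f$; by \eqref{eq-share} and \eqref{eq-piece}, $m_f$ is not a common end. Hence $W>T_1+T_2\ge(S-k+6)/3$, contrary to \eqref{eq-tangent}.

\step{Claim 2} If $b\ge6$, then $k_1=k_2=1$.

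Otherwise $\delta_2\le(b-1)/2$. So $S\le(k+1)(b-1)/2$, contrary to \eqref{eq-table}.

\step{Claim 3} $W>T_1+T_2+T_3$.

Suppose not. If the system is restricted, then $Z^r\ge T_2$. Begin with $ym_f$ and apply Lemma~\ref{lem-paths}(a) to $A_1$ and $A_2$. We see that $m_f$ is their common end, and that we can use the link of $A_1$ and enter $A_2$. If the system is not restricted, then by Lemma~\ref{lem-paths}(b) the first three links form a star, a triangle or a path.

Put $s=\lceil\delta_3\rceil$. In all these cases, \eqref{eq-share} and \eqref{eq-piece} give $X_1,X_2\le b-s$ and $s\le b/2$. For $b\ge6$ it follows that $S\le2(b-s)+(k-2)s\le kb/2$, contrary to \eqref{eq-table}.

So $b=5$, $X_1,X_2\le3$ and $\delta_3\le2$. We have $k_1=k_2=1$, since otherwise $S\le9$. If the system is not restricted, the links do not form a star, since that would give $S\le6+2(k-3)$. Hence there is a path that enters $A_2$ or $A_3$, where the avoided end has degree at most $3$ in the entered piece. Thus, for some $\{i,j\}=\{2,3\}$,
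\begin{equation}\label{eq-enter}
W>\tau(\delta_1)+\tau(\delta_j)+(\delta_i/3)^r.
\end{equation}
If $\lambda>0$, then $9.37<S\le6+2\delta_3\le10$. So $W<3.81$ and $\lambda<1.25<\delta_3$. In every case, therefore, \eqref{eq-tangent} gives
\[
W<3.63+(\delta_1+\delta_2+3\delta_3-10.47)/4.4.
\]
The right side of \eqref{eq-enter} is concave. We have $\tau(2)>1.37$ and $\tau(3)>1.7$, so it exceeds this linear bound at each of
\[
(\delta_1,\delta_2,\delta_3)=(1,1,1),\ (3,1,1),\ (3,3,1),\ (2,2,2),\ (3,2,2),\ (3,3,2).
\]
The convex hull of these points contains all possible values. This contradiction proves Claim 3.

\medskip
By Claim 3 and Lemma~\ref{lem-ineq}(iii),
\begin{equation}\label{eq-chord}
W>3+(\delta_1+\delta_2+\delta_3-3)/(b-2).
\end{equation}

Let $b=5$. Apart from one share of each of $A_1,A_2,A_3$, every share is at most $\max\{2,\delta_3\}$. So \eqref{eq-chord} gives $W>\min\{2+S/k,\,(S+12-2k)/3\}$. This contradicts \eqref{eq-tangent} for all $S$ between the bound in \eqref{eq-table} and $4k$.

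Let $b\ge6$. By Claim 2 and \eqref{eq-chord}, $W>3+3(S/k-1)/(b-2)$. We alternate this inequality with \eqref{eq-fail}. For $b=6$ we obtain, in turn,
\[
S/k>3.1,\qquad W>4.575,\qquad S/k>4,\qquad W>5.25,\qquad S/k>5.
\]
For $b\ge7$, the table gives $S/k>(2b-1)/3$, so $W>5$. Since $5^p=(5/4)^pb^2$, we have $\chi(5)\ge b(b-1)$ and $\psi(5)\ge(b-1)^2$. So $S/k>b-1$ for every $b\ge6$. But no share exceeds $b-1$.
\end{proof}

\section{Maximum degree five}

When $b=4$, three pieces at $x$ are not always enough, and we also use a piece at $y$.

\begin{lem}\label{lem-five}
There is no minimal counterexample with $b=4$.
\end{lem}

\begin{proof}
Now $r=1/2$, and \eqref{eq-fail} reads
\begin{equation}\label{eq-five}
2W<S+\lambda+1.
\end{equation}
Put $g(\delta)=2\tau(\delta)-\delta$. Then $g(\delta)=1$ for $\delta\ge1$, and $g(\delta)=2\sqrt\delta-\delta\ge\delta$ for $\delta\le1$. From $\psi(W)<S$ we get
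\begin{equation}\label{eq-lambda}
\lambda<0.61,\ 0.86,\ 1.17,\ 2\quad\text{when}\quad S\le5,\ 6,\ 7,\ 9,\ \text{respectively}.
\end{equation}
We also get $\lambda<0.15S$ when $S\le6$.

\step{Claim 1} The system for $x$ is not restricted.

Suppose it is. Put $T=T_2$. Then $T\le\sqrt Z<W/2$ and $S\le3+(k-1)\delta_2$. The pieces for $y$ have at most three edges at $y$. So Lemma~\ref{lem-step}(a) for $y$, together with $Y\le W^2-S-\lambda$, gives $3(W-\sqrt Z)^2>W^2-Z-\lambda+2S$. By monotonicity in $\sqrt Z$,
\begin{equation}\label{eq-restricted}
2(W-T)(W-2T)>2S-\lambda.
\end{equation}

If $T\le1$, then $T>0.89$ and $W<3.5$. The left side of \eqref{eq-restricted} is then less than $9$, while the right side exceeds $9$. So $T>1$ and $\delta_2=2T-1$.

If $\lambda=0$, then $2T<W<3T+1/2$, and \eqref{eq-restricted} gives $(W-T)(W-2T)-2W+1>0$. This convex function of $W$ is negative at both ends of the interval, since $1<T\le2$.

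If $\lambda>0$, then $S\le4T+1\le9$. So $W<6$ and $W-2T<1+W^2/36<2$. Now \eqref{eq-restricted} gives $(W+2)(1+W^2/36)>4W-2-W^2/6$. This is false at $W=3$ and at $W=6$, and by convexity it is false between them. This proves Claim 1.

\step{Claim 2} For any two pieces $A_i$ and $A_j$, we have $2W>2T_i+2T_j+1.19$. If they have no common end, then $1.19$ may be replaced by $\sqrt{S/3}$, and at the same time one of $T_i,T_j$ may be replaced by the corresponding $\tau(X_i)$ or $\tau(X_j)$.

Recall that $Y\ge S$. Suppose some piece $B$ for $y$ has weight at least $S/4$. A triple of $B$ has a vertex that is neither $y$ nor a common end of the two links. Start there and apply Lemma~\ref{lem-paths}(a) and (c). The piece $B$ contributes at least $\sqrt{S/12}$.

Otherwise $y\in f$ and $Z>S/4$. Start with $ym_f$, which contributes more than $\sqrt S/2$. If $m_f$ is the common end, enter a piece that has degree at most $2$ there. By \eqref{eq-piece}, this loses at most $1/2$. Since $\sqrt S-1>1.19$, Claim 2 follows.

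\step{Claim 3} Suppose three pieces each have a single share, greater than $1$, and let $\Sigma$ be their total weight. If their links lie on a path from $y$, then $2W>\Sigma+3$. Otherwise $\Sigma\le6$ and $2W>\Sigma+2$.

By \eqref{eq-piece}, the three links have no common end. If they form a triangle or a path, then by \eqref{eq-share} each piece has degree $2$ at a shared end, and weight at most $2$. Entering such a piece loses at most $1/2$. So Claim 3 follows from Lemma~\ref{lem-paths}(b).

\step{Case 1} Some piece $A_i$ has $k_i\ge2$ and $\delta_i>1$.

Then $k_i=2$ and $2<X_i\le3$. Let $A_j$ be the heaviest other piece. By \eqref{eq-table}, $\delta_j>1$. So $A_i$ and $A_j$ have no common end. Put $R=S+\lambda-X_i-X_j$. Claim 2 gives $2W>X_i+X_j+1/2+\sqrt{S/3}$. Hence
\[
R>\sqrt{S/3}-1/2>0.76.
\]
Only one edge at $x$ remains, so $R$ is $\lambda$, or $Z$, or the weight of a third piece.

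If $R=\lambda$, then $S\le6$ and $\lambda<0.15S\le\sqrt{S/3}-1/2$, a contradiction. If $R=Z$, then Lemma~\ref{lem-step}(a) gives $2\sqrt Z(W-\sqrt Z)<3$, whereas the left side exceeds $4$.

So there is a third piece. A path from $y$ through all three links would give $2W>S+1/2+g(R)>S+1$, contrary to \eqref{eq-five}. Hence the links form a path with the third link in the middle, and $R\le1$ by \eqref{eq-share} and \eqref{eq-piece}. By Lemma~\ref{lem-paths}(b), some path from $y$ uses the link of $A_j$ and finishes with that of $A_i$. So $2W>X_i+X_j+2\ge S+1$, again a contradiction.

\step{Case 2} Case 1 does not hold, and $\delta_3\le1$.

Then $k_1=1$, $\delta_1>1$ and $S\le\delta_1+\delta_2+k-2$. If $\delta_2\ge1$, then $S+\lambda\le\delta_1+\delta_2+2.17$ by \eqref{eq-lambda}. If $\delta_2<1$, then $S\le4+(k-2)\delta_2$. This gives $\delta_2>0.69$, $g(\delta_2)>0.97$ and $S+\lambda\le\delta_1+\delta_2+2$. Either way, Claim 2 contradicts \eqref{eq-five}.

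\step{Case 3} Case 1 does not hold, and $\delta_3>1$.

Put $R=S+\lambda-\delta_1-\delta_2-\delta_3$. By Claim 3 and \eqref{eq-five}, either $R>2$, or $R>1$ and $\delta_1+\delta_2+\delta_3\le6$. So $R\ne Z$, and $R\ne\lambda$ by \eqref{eq-lambda}. Therefore there are four pieces, each of weight more than $1$. In particular, $\lambda=0$ and no lobe covers $x$.

Suppose two links have a common end. If the four links form a cycle, then three of them lie on a path from $y$. Otherwise we can omit a link that shares an end with another, so that the remaining three form neither a triangle nor a path. In both cases the omitted piece has weight at most $2$, and Claim 3 contradicts \eqref{eq-five}.

So the links are independent, and the three heaviest lie on a path $P$ from $y$. They contribute at least $\frac38S+\frac32>\frac34W+\frac98$. Since $S\le12$, we have $W<6.5$, so this exceeds $\frac{12}{13}W$. Consider the first edge of $P$. By Lemma~\ref{lem-paths}(c), it is either a weightless pair in no $y$-piece, or an edge of a $y$-piece of weight less than $3W^2/169$, or the edge $f$ with $Z<W^2/169$. Thus $y$ has at most three shares of size $w(G)/56$ or more.

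We also note that $X=S>2W-1>\frac{48}{169}w(G)$. So the heaviest $x$-piece contributes more than $\frac2{13}\sqrt{w(G)}$ in Lemma~\ref{lem-paths}(c), applied with $x$ and $y$ exchanged.

We now turn to the system for $y$, which is not restricted. Rescale so that its value of $\eps$ is $1$. Write $w(G)=V^2$ and $D=V^2/56$. Let $\sigma_1\ge\sigma_2$ be the two largest shares of its pieces. Let $\sigma_3$ be the largest remaining share; this is either at most $\sigma_2$ or equal to $Z$. Missing shares count as $0$. The fourth share is less than $D$, so
\begin{equation}\label{eq-y}
2V<\sigma_1+\sigma_2+\sigma_3+D+1.
\end{equation}
Lemma~\ref{lem-step}(b) gives $(V-1)^2>\frac{48}{169}V^2$, and $Y\le12$. So $2.14<V<6.5$. It follows that
\[
\sigma_1>1,\qquad D<0.76,\qquad 4V/13>D+0.57.
\]
If $\sigma_3$ is the share $Z$, then $Z\le1$, and Lemma~\ref{lem-step}(a) gives
\begin{equation}\label{eq-yZ}
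2.28\sqrt Z<\sigma_2+D.
\end{equation}
By Lemma~\ref{lem-paths}(a) and (c), we can combine any one or two pieces for $y$ with the heaviest $x$-piece. That piece adds more than $D+0.57$ to twice the length.

Suppose $\sigma_1$ belongs to a piece with two shares, so that $\sigma_1=\sigma_2\le1.5$. Using this piece alone, we get $2V>2\sigma_1+1+D+0.57$. Hence $\sigma_3>0.57$. If $\sigma_3$ were $Z$, then \eqref{eq-y} would give $D<0.12$, and \eqref{eq-yZ} would give $Z<0.51$. So $\sigma_3$ belongs to another piece. Using both pieces, we get $\sigma_2>g(\sigma_3)+0.57>1.5$, a contradiction.

So $\sigma_1$ belongs to a piece with a single share. Using this piece and that of $\sigma_2$, we get
\[
\sigma_3>g(\sigma_2)+0.57\ge\min\{1,\sigma_2\}+0.57.
\]
By \eqref{eq-yZ}, $\sigma_3$ is not $Z$. Hence $\sigma_1\ge\sigma_2\ge\sigma_3>1.57$, and these are the single shares of three pieces. The proof of Claim 3 applies to $y$ as well, and gives $2V>\sigma_1+\sigma_2+\sigma_3+2$. This contradicts \eqref{eq-y}.
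\end{proof}

\section{Conclusion}

Lemmas~\ref{lem-six} and \ref{lem-five} prove Theorem~\ref{thm-path}. To deduce Theorem~\ref{thm-main}, put $b=d-1$. We may assume that $n>10$ and that the graph is minimally 3-connected. Halin \cite{halin} showed that such a graph has at least $(2n+6)/5$ vertices of degree three. So it has an independent set $I$ of more than $n/10$ such vertices.

Choose $v\in I$, with neighbours $x,y,z$. Delete $v$, and replace each other vertex of $I$ by a triple of weight $1$ on its neighbours. By Menger's theorem, these triples are linked to $\{x,y,z\}$. Theorem~\ref{thm-path} gives an $x$--$y$ path through at least $(|I|-1)^r$ of them. Together with $v$, it yields a cycle through at least $|I|^r$ vertices of $I$. Since $I$ is independent, this cycle has length at least $2(n/10)^r\ge n^r/2$. \qed

\medskip
Combined with the examples in \cite{jw}, Theorem~\ref{thm-main} shows that $\log_{d-1}2$ is the exact exponent for every $d\ge5$. In particular, the optimal bound for maximum degree five has order $\sqrt n$.

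The case $d=4$ remains open, and its exponent lies between $1/2$ and $\log_32$. Our estimates do not close this gap. For $b=3$ and $\lambda=0$, inequality \eqref{eq-fail} allows $W$ to be slightly larger than $10$, while the three pieces at $x$ are only guaranteed to contribute $6$. A proof along these lines would have to collect weight further from $x$ and $y$.

\begin{thebibliography}{99}

\bibitem{bs} J. A. Bondy and M. Simonovits, Longest cycles in 3-connected 3-regular graphs, \emph{Canad. J. Math.} 32 (1980), 987--992.

\bibitem{cgyz} G. Chen, Z. Gao, X. Yu and W. Zang, Approximating longest cycles in graphs with bounded degrees, \emph{SIAM J. Comput.} 36 (2006), 635--656.

\bibitem{cxy} G. Chen, J. Xu and X. Yu, Circumference of graphs with bounded degree, \emph{SIAM J. Comput.} 33 (2004), 1136--1170.

\bibitem{cy} G. Chen and X. Yu, Long cycles in 3-connected graphs, \emph{J. Combin. Theory Ser. B} 86 (2002), 80--99.

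\bibitem{halin} R. Halin, Untersuchungen \"uber minimale $n$-fach zusammenh\"angende Graphen, \emph{Math. Ann.} 182 (1969), 175--188.

\bibitem{j} B. Jackson, Longest cycles in 3-connected cubic graphs, \emph{J. Combin. Theory Ser. B} 41 (1986), 17--26.

\bibitem{jw} B. Jackson and N. C. Wormald, Longest cycles in 3-connected graphs of bounded maximum degree, in \emph{Graphs, Matrices, and Designs} (R. S. Rees, ed.), Marcel Dekker, 1993, 237--254.

\bibitem{lyz} Q. Liu, X. Yu and Z. Zhang, Circumference of 3-connected cubic graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 134--159.

\bibitem{lovasz} L. Lov\'asz, Problem 5, \emph{Period. Math. Hungar.} 4 (1974), 82.

\bibitem{mm} J. W. Moon and L. Moser, Simple paths on polyhedra, \emph{Pacific J. Math.} 13 (1963), 629--631.

\bibitem{perfect} H. Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.

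\bibitem{shan} S. Shan, \emph{Homeomorphically irreducible spanning trees, Halin graphs, and long cycles in 3-connected graphs with bounded maximum degrees}, Ph.D. dissertation, Georgia State University, 2015.

\end{thebibliography}

\end{document}
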